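\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nota}{Notation}
\def\F{\mathcal{F}}
\def\G{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}

\begin{document}
\title[Edge-transitive bicirculants of twice odd order]
{A short proof of the Kov\'acs--Ruff theorem on edge-transitive bicirculants of twice odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the regular graphs of valence at least $6$ having an automorphism with two orbits
of equal odd length, one of which induces a cycle. Kov\'acs and Ruff proved that exactly one
of them is edge-transitive, namely the complement of the Petersen graph
(Electron.~J.~Combin., 2022). Their proof depends on the classification of finite simple
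groups and on computer calculations. We give a short proof which needs neither.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Throughout, groups are finite and graphs are finite and simple. By a {\em bicirculant} we
mean a graph on $2n$ vertices having an automorphism which is a product of two disjoint
$n$-cycles. We adopt the following notation from \cite{KR}.

\begin{nota}
For $d \ge 3$, the family $\F(d)$ consists of the $d$-regular bicirculants for which this
automorphism can be chosen so that one of its two orbits induces a cycle.
\end{nota}

For $d=3,4$ and $5$ these are the generalised Petersen graphs, the Rose Window graphs and the
Taba\v{c}jn graphs, and their edge-transitive members were determined in \cite{FGW},
\cite{KKM} and \cite{AHKOS}, respectively. Jajcay et al.~\cite{JMSV} found infinitely many
edge-transitive graphs in $\F(6)$, and asked for which $d>6$ there are any in $\F(d)$.
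Kov\'acs and Ruff~\cite{KR} settled the case where the order, that is, the number of
vertices, is twice an odd number.

\begin{thm}\label{main}
{\rm (\cite[Theorem~1.1]{KR})}
Let $d \ge 6$. A graph of twice odd order is an edge-transitive member of $\F(d)$ if and only
if $d=6$ and it is isomorphic to the complement of the Petersen graph.
\end{thm}

The argument in \cite{KR} uses M\"uller's list of the primitive groups containing a cyclic
subgroup with two orbits~\cite{M}, which rests on the classification of finite simple groups,
and also the classification of arc-transitive circulants~\cite{K,Li}. These reduce the
problem to cyclic covers of the complement of the Petersen graph, which are then excluded
using the computer census in \cite{JMSV} and calculations in {\sc Magma}. The later work of
Kov\'acs~\cite{K2} on $\F(6)$ uses the same tools, and we know of no other proof of
Theorem~\ref{main}.

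The proof given here uses no classification theorem, no computer and no induction. Apart from
basic facts on groups, characters and roots of unity, it needs only Frobenius' theorem on
Frobenius groups. Let $C$ be the cyclic group with two orbits of length $n$. The function
equal to $1$ on one orbit and to $-1$ on the other is an eigenvector of the graph. We show
that its eigenspace has dimension $n$, the reason being that $C$ meets its other conjugates
trivially in the group of even automorphisms. This determines the differences of the spokes,
and $d=6$ and $n=5$ follow by counting.

The individual techniques are classical. The splitting of an adjacency matrix by the
characters of a semiregular abelian group is standard (see, e.g., \cite{KMMM}), and
Lemma~\ref{char} is a familiar estimate from the character theory of trivial intersection
sets (see \cite[Chapter~7]{I} for this theory). Finding an irreducible constituent of degree
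$n$ in a permutation character of degree $2n$ has a precedent in Wielandt's work~\cite{W} on
primitive groups of degree twice a prime.

Section~\ref{sec:known} fixes the notation and collects the general facts we need. The
eigenspace is studied in Section~\ref{sec:eigen} and the conjugates of $C$ in
Section~\ref{sec:conj}. The two are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:known}
\subsection{Graph theory}
Let $\G$ be a graph with adjacency matrix $A$. An automorphism $g$ acts on the complex-valued
functions on the vertices by $(g\xi)(w)=\xi(w^g)$, and we identify $g$ with the matrix of
this action. Any polynomial in $A$ is symmetric and commutes with every automorphism. This
gives the following well-known fact, which applies in particular to the orthogonal projection
onto an eigenspace of $A$.

\begin{lem}\label{const}
Suppose that $\G$ is vertex- and edge-transitive, and let $M$ be a polynomial in $A$. Then
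all diagonal entries of $M$ are equal, and so are all entries $M(w,w')$ with $w$ and $w'$
adjacent.
\end{lem}

Now let $\G \in \F(d)$ have order $2n$, where $n$ is odd, and let $\rho$ be an automorphism
as in the definition of $\F(d)$. Replacing $\rho$ by another generator of $\la\rho\ra$ if
necessary, we label its orbits as in \cite{JMSV}:
$$
U=\{u_i : i \in \Z_n\}, \quad V=\{v_i : i \in \Z_n\}, \quad
u_i^\rho=u_{i+1}, \quad v_i^\rho=v_{i+1},
$$
so that the edges of $\G$ are
\begin{equation}\label{eq:edges}
\{u_i,u_{i+1}\}, \quad \{v_i,v_{i+k}\}, \quad \{u_i,v_{i+j}\} \qquad (i \in \Z_n,~j \in S).
\end{equation}
Here $0 \ne k \in \Z_n$, $S \subseteq \Z_n$ and $|S|=d-2$. The edges of the third kind are
the {\em spokes}. If $\G$ is edge-transitive, then some automorphism takes $\{u_0,u_1\}$ to a
spoke. In that case $\aut(\G)$ does not preserve the partition $\{U,V\}$, and so it is
transitive on the vertices.

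\subsection{Group theory}
We write $G_w$ for the stabiliser of a point $w$ in a permutation group $G$, and $G_{\{U\}}$
for the set-wise stabiliser of a set $U$.

\begin{thm}\label{Frob}
{\rm (Frobenius, see \cite[Theorem~7.2]{I})}
Let $1<L<H$ be groups such that $L \cap L^h=1$ for all $h \in H \setminus L$. Then there is a
subgroup $K \lhd H$ with $H=KL$ and $K \cap L=1$.
\end{thm}

Here $L$ acts semiregularly on the right cosets of $L$ other than $L$ itself, and therefore
$|K|=|H:L| \equiv 1 \pmod{|L|}$.

\begin{lem}\label{char}
Let $C \le H$ and $N=N_H(C)$, and suppose that $C \cap C^h=1$ for all $h \in H \setminus N$.
If an irreducible character $\psi$ of $H$ restricts to $C$ as a sum of $m$ distinct linear
characters, then $m(|C|-m)<|N|$.
\end{lem}
\begin{proof}
The $|H:N|$ conjugates of $C \setminus \{1\}$ are pairwise disjoint subsets of
$H \setminus \{1\}$. The orthogonality relations for $H$ and for $C$ now give
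\[
|H|=\sum_{h \in H}|\psi(h)|^2 > |H:N| \sum_{1 \ne c \in C}|\psi(c)|^2
=|H:N|\,(m|C|-m^2). \qedhere
\]
\end{proof}

\section{An eigenspace of the graphs in the family $\F(d)$}\label{sec:eigen}
The following notation is in force for the rest of the paper:
\medskip

\begin{quote}
$\G \in \F(d)$ is an edge-transitive graph given by \eqref{eq:edges}, where $d \ge 6$ and $n$
is odd. As $n \ge |S| \ge 4$, we have $n \ge 5$.
\\ [+1ex]
$G=\aut(\G)$, $C=\la\rho\ra$ and $t=d-4$. Thus $t \ge 2$ and $|S|=t+2$.
\\ [+1ex]
$W$ is the kernel of $A+tI$, and $f$ is the function equal to $1$ on $U$ and to $-1$ on $V$.
\end{quote}
\medskip

The space $W$ is $G$-invariant, and it contains $f$ because $Af=(2-|S|)f$. Representing the
elements of $\Z_n$ by integers, define the Laurent polynomials
\begin{gather*}
a(x)=t+x+x^{-1}, \quad b(x)=t+x^k+x^{-k}, \quad s(x)=\sum_{j \in S}x^j, \\
P(x)=s(x)s(x^{-1})-a(x)b(x).
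\end{gather*}
Let $\Omega$ be the set of those complex $n$th roots of unity at which $P$ vanishes. Then
$1 \in \Omega$. Since $P$ has integer coefficients, whenever $\Omega$ contains one primitive
$e$th root of unity, it contains all of them.

For $\zeta^n=1$, the $\zeta$-eigenspace of $\rho$ consists of the functions
$u_i \mapsto p\zeta^i$, $v_i \mapsto q\zeta^i$ with $p,q \in \mathbb{C}$. In the coordinates
$(p,q)$, the restriction of $A+tI$ to this space has the matrix
\begin{equation}\label{eq:block}
\begin{pmatrix} a(\zeta) & s(\zeta) \\ s(\zeta^{-1}) & b(\zeta) \end{pmatrix}.
\end{equation}

\begin{lem}\label{simple}
The eigenvalues of $\rho$ on $W$ are the elements of $\Omega$, each with multiplicity one.
Moreover, $s(\zeta) \ne 0$ for every $\zeta \in \Omega$.
\end{lem}
\begin{proof}
Let $\zeta^n=1$. As $n$ is odd, neither $\zeta$ nor $\zeta^k$ equals $-1$, and as $t \ge 2$,
both $a(\zeta)$ and $b(\zeta)$ are positive. Hence the matrix \eqref{eq:block} is non-zero.
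Its determinant is $-P(\zeta)$, so its kernel has dimension $1$ if $\zeta \in \Omega$ and $0$
otherwise. In the former case $|s(\zeta)|^2=a(\zeta)b(\zeta)>0$.
\end{proof}

\begin{lem}\label{k}
$k \ne \pm 1$.
\end{lem}
\begin{proof}
Let $E$ be the orthogonal projection onto $W$, and let $\eta$ be the common value of its
entries at pairs of adjacent vertices (Lemma~\ref{const}). Taking traces in $AE=-tE$ gives
$2nd\eta=-t|\Omega|$. If $k=\pm1$, then $\rho$ moves every vertex to a neighbour, and so
$$
\sum_{\zeta \in \Omega}\zeta=\operatorname{tr}(\rho E)=\sum_{w}E(w^\rho,w)=2n\eta
=-\frac{t}{t+4}\,|\Omega| \le -\frac{|\Omega|}{3}.
$$
In other words, $\sum_{\zeta \in \Omega}(1+3\zeta) \le 0$. The primitive $e$th roots of
unity, if they lie in $\Omega$, contribute $\varphi(e)+3\mu(e)$ to this sum, where $\varphi$
and $\mu$ are the functions of Euler and M\"obius. This number is $4$ for $e=1$, it is $-1$
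for $e=3$, and it is positive for odd $e \ge 5$, since then $\varphi(e) \ge 4$. As
$1 \in \Omega$, the sum is positive, a contradiction.
\end{proof}

For valence $6$ and arbitrary order, the automorphisms fixing $U$ pointwise were considered
in \cite[Section~3]{JMSV} and \cite[Section~4]{K2}. In our situation the space $W$ rules them
out for all valences.

\begin{lem}\label{faithful}
The group $G_{\{U\}}$ acts faithfully on $U$. Consequently, $|G_{\{U\}}:C| \le 2$, and every
element of $G_{\{U\}} \setminus C$ is an involution which inverts $C$ and fixes exactly one
vertex in $U$.
\end{lem}
\begin{proof}
Suppose that a non-identity automorphism fixes $U$ pointwise. Then two vertices in $V$ have
the same neighbours in $U$, so $S+j=S$ for some $j \ne 0$. Thus $\zeta^js(\zeta)=s(\zeta)$
whenever $\zeta^n=1$. By Lemma~\ref{simple}, $\zeta^j=1$ for all $\zeta \in \Omega$, and
$\rho^j$ acts trivially on $W$.

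Choose $i \in S$ and $g \in G$ taking the edge $\{u_0,v_i\}$ to $\{u_0,u_1\}$. The function
$gf$ lies in $W$ and has value $1$ at $v_i$, hence also at $v_{i+j}$ and $v_{i+2j}$. These
three vertices are neighbours of $u_0$, and they are distinct as $n$ is odd. So $g$ maps
$u_0$ and three of its neighbours into $U$, although $U$ induces a cycle. This contradiction
proves the first assertion. The rest follows because $G_{\{U\}}$ embeds in the dihedral group
of this odd cycle, with $C$ as the group of rotations.
\end{proof}

\section{Conjugates}\label{sec:conj}
Let $G^+$ be the normal subgroup of $G$ consisting of the automorphisms which are even
permutations of the vertices, and put $N=G^+ \cap G_{\{U\}}$. Since $n$ is odd, $C \le N$,
and by Lemma~\ref{faithful}, $|N| \le 2n$.

\begin{lem}\label{even}
The group $N$ is the stabiliser in $G^+$ of the partition $\{U,V\}$, and it is the normaliser
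of $C$ in $G^+$. Furthermore, $N \ne G^+$.
\end{lem}
\begin{proof}
For the first assertion we show that any $g \in G$ interchanging $U$ and $V$ is odd. Passing
to an odd power of $g$, we may assume that its order is a power of $2$. If $g^2=1$, then $g$
is a product of $n$ transpositions, so it is odd. Otherwise
$g^2 \in G_{\{U\}} \setminus C$. By Lemma~\ref{faithful}, $g$ has order $4$ and $g^2$ fixes
exactly one vertex in $U$, hence exactly one in $U^g=V$. So $g$ is the product of one
transposition and $(n-1)/2$ cycles of length $4$. Also, $g$ normalises
$G_{\{U\}}=G_{\{V\}}$, and therefore its unique subgroup $C$ of order $n$. As $g^2$ inverts
$C$, all orbits of $\la g \ra$ on $C \setminus \{1\}$ under conjugation have length $4$.
Hence $(n-1)/2$ is even, and again $g$ is odd.

The second assertion follows because $C \lhd N$ and the normaliser of $C$ permutes the
$C$-orbits. Finally, if $N=G^+$, then $U$ and $V$ are the orbits of a normal subgroup of $G$.
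But $G$ does not preserve $\{U,V\}$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{TI}
$C \cap C^g=1$ for every $g \in G^+ \setminus N$.
\end{lem}
\begin{proof}
Suppose not, and choose $g \in G^+ \setminus N$ so that $D=C \cap C^g$ is as large as
possible. By Lemma~\ref{even}, $C^g \ne C$, so $1<D<C$. Let $H$ be the centraliser of $D$ in
$G^+$. It contains both $C$ and $C^g$. The elements of $G_{\{U\}} \setminus C$ invert the
non-trivial group $D$ of odd order, and so
\begin{equation}\label{eq:HU}
H_{\{U\}}=C<H.
\end{equation}
In particular, $H$ is transitive on the vertices.

If $h \in H \setminus C$, then $h \notin N$ and $D \le C \cap C^h$, so $C \cap C^h=D$ by the
choice of $D$. Thus Theorem~\ref{Frob} applies to $C/D<H/D$. It yields a subgroup $K \lhd H$
such that
$$
H=KC, \quad K \cap C=D \quad \text{and} \quad |K:D| \equiv 1 \pmod{|C:D|}.
$$

The group $H/D$ is transitive on the set of $D$-orbits, which has size $2|C:D|$. The orbits
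of its normal subgroup $K/D$ on this set have a common length. This length divides both
$2|C:D|$ and $|K:D|$, so it is at most $2$. Therefore the square of any element of $K$ fixes
every $D$-orbit, and by \eqref{eq:HU} it lies in $K \cap C=D$. Thus $K/D$ is a $2$-group, and
it is non-trivial because $H \ne C$. As $D$ is central in $K$ and has odd order,
$K=D \times R$, where $R \ne 1$ is the unique Sylow $2$-subgroup of $K$. In particular,
$R \lhd H$.

The $R$-orbits on the vertices have a common length, which is a power of $2$, is greater than
$1$ and divides $2n$. So they are pairs, and they are permuted by $C$. If the pair containing
$u_0$ were inside $U$, then $U$ would be partitioned into pairs, whereas $n$ is odd. Hence
$\{u_0,v_j\}$ and $\{u_1,v_{j+1}\}$ are $R$-orbits for some $j$. No group is the union of two
proper subgroups, so some element of $R$ lies in neither $R_{u_0}$ nor $R_{u_1}$. It maps the
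edge $\{u_0,u_1\}$ to $\{v_j,v_{j+1}\}$. Thus $k=\pm1$, contrary to Lemma~\ref{k}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Let $\G$ be as in Section~\ref{sec:eigen}. We identify it in three steps.
\medskip

\noindent
{\it Step~1.} At most two $n$th roots of unity lie outside $\Omega$.
\medskip

Write $W$ as a direct sum of irreducible $G^+$-modules. The eigenvalue $1$ of $\rho$ on $W$
is simple, so $f$ belongs to one of the summands, say $W_0$. Let $m=\dim W_0$. By
Lemma~\ref{simple}, $\rho$ has $m$ distinct eigenvalues on $W_0$, all in $\Omega$. Being
irreducible, $W_0$ is spanned by the images of $f$, which are real functions. So the
eigenvalues other than $1$ come in complex conjugate pairs, and $m$ is odd. By
Lemma~\ref{even}, $G^+$ does not preserve $\{U,V\}$, so $m \ne 1$.

By Lemmas~\ref{even} and~\ref{TI}, we may apply Lemma~\ref{char} to the character of $G^+$
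afforded by $W_0$. With $r=n-m$, this gives $mr<2n=2(m+r)$, that is,
$$
(m-2)(r-2)<4.
$$
As $m \ge 3$ is odd and $r$ is even, either $r \le 2$ and we are done, or $m=3$ and $r=4$. In
the latter case $n=7$, and $\Omega$ contains a primitive $7$th root of unity, hence all $7$th
roots of unity.
\medskip

\noindent
{\it Step~2.} $d=6$ and $\Omega$ contains all $n$th roots of unity.
\medskip

Since $k \ne 0,\pm1$, the constant term of $P$ reduced modulo $x^n-1$ is $|S|-t^2$. Hence
\begin{equation}\label{eq:sum}
\sum_{\zeta^n=1}P(\zeta)=n(t+2-t^2)=-n(t-2)(t+1).
\end{equation}
Suppose that some $n$th root of unity $\omega$ is not in $\Omega$. Then $\omega \ne 1$, and
no root of unity of the same order is in $\Omega$. By Step~1, $\omega$ has order $3$ and the
sum in \eqref{eq:sum} equals $P(\omega)+P(\omega^{-1})=2P(\omega) \ne 0$. So $t \ge 3$ and
$$
n(t-2)(t+1)=-2P(\omega) \le 2a(\omega)b(\omega) \le 2(t-1)(t+2) \le 8(t-2)(t+1).
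$$
This is impossible, since $n$ is an odd multiple of $3$ and $n \ge 5$. Therefore every term
of the sum in \eqref{eq:sum} is zero, which gives $t=2$ and $d=6$.
\medskip

\noindent
{\it Step~3.} $n=5$.
\medskip

Put $B=A+2I$ and $X=\rho+\rho^{-1}+\rho^k+\rho^{-k}$. By Step~2, each matrix
\eqref{eq:block} is singular. Its trace is the scalar by which $X+4I$ acts on the
$\zeta$-eigenspace of $\rho$, so $B^2=(X+4I)B$ by the Cayley--Hamilton theorem. Since $X$
commutes with $B$, the matrix
$$
M:=X^2B=(B-4I)^2B
$$
is a polynomial in $A$.

For $j \in \Z_n$, let $y_j$ be the number of ordered pairs of elements of $\{1,-1,k,-k\}$
with sum $j$. Then $X^2=\sum_j y_j\rho^j$ and $y_{-j}=y_j$, and \eqref{eq:edges} gives
\begin{align*}
M(u_0,u_0)&=2y_0+2y_1, & M(u_1,u_0)&=y_0+2y_1+y_2, \\
M(v_0,v_0)&=2y_0+2y_k, & M(v_k,v_0)&=y_0+2y_k+y_{2k}.
\end{align*}
By Lemma~\ref{const}, $y_1=y_k$ and $y_2=y_{2k}$. Step~2 also tells us the differences of the
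elements of $S$, as it says that
$$
s(x)s(x^{-1}) \equiv (2+x+x^{-1})(2+x^k+x^{-k}) \pmod{x^n-1}.
$$
Summing over the four spokes at $u_0$, we therefore obtain
$$
\sum_{i \in S}M(v_i,u_0)=\sum_{i,j \in S}y_{j-i}=4y_0+4y_1+4y_k+2y_{k+1}+2y_{k-1}.
$$
By Lemma~\ref{const}, this sum equals $4M(u_1,u_0)$, whence $2y_2=y_{k+1}+y_{k-1}$. The pairs
$(k,\pm1)$ and $(\pm1,k)$ show that $y_{k\pm1} \ge 2$. We conclude that
$$
y_2=y_{2k} \ge 2.
$$

Thus $2$ is the sum of a pair other than $(1,1)$, so it is one of $0$, $-2$, $\pm 2k$,
$1 \pm k$ and $-1 \pm k$. As $n$ is odd and $k \ne \pm1$, only the last option is possible,
and $k=\pm3$. Likewise, $2k$ is the sum of a pair other than $(k,k)$, so it is one of $0$,
$-2k$, $\pm2$, $k \pm 1$ and $-k \pm 1$. As $k \ne 0,\pm1$, again only the last option is
possible, and $3k=\pm1$. Hence $9 \equiv \pm1 \pmod n$, and so $n=5$.
\medskip

Now $k=\pm2$ and $S=\Z_5 \setminus \{j\}$ for some $j$. The complement of $\G$ has the edges
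$\{u_i,u_{i+2}\}$, $\{v_i,v_{i+1}\}$ and $\{u_i,v_{i+j}\}$, $i \in \Z_5$, so it is the
Petersen graph. Conversely, this description shows that the complement of the Petersen graph
belongs to $\F(6)$. It is the line graph of $K_5$, and $S_5$ is transitive on its edges.
\qed

\end{document}
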